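\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate, hyperref}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{Regular graphs of every degree\\ with a bounded number of hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Zamfirescu constructed 4-regular graphs of every large order with exactly 144 hamiltonian cycles. For each $r \ge 5$, the best known upper bound on the minimum number of hamiltonian cycles in a hamiltonian $r$-regular graph was exponential in the order. We replace it by a constant: for every $r \ge 4$ there is an explicit $c_r > 0$ such that for all $n \ge r(r+13)/2$ with $rn$ even, some $r$-regular graph on $n$ vertices has exactly $c_r$ hamiltonian cycles. With a larger constant, the graphs can be chosen $r$-connected, of girth at least any given $g$, and, when $n$ is even, bipartite. This answers a question of Thomassen and Zamfirescu on 5-regular 5-connected graphs. The constant is then at most $2^{r^{O(g)}}$. We show that this is best possible, up to the implied absolute constant, for all large $r$, and for all $r \ge 4$ in the bipartite case.

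\smallskip

{\bf Key words.} Hamiltonian cycle; regular graph; bipartite graph; connectivity; girth

\smallskip

\textbf{MSC 2020.} 05C45; 05C07; 05C38; 05C40
\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction}

Sheehan~\cite{Sh75} conjectured that no 4-regular graph has exactly one hamiltonian cycle. The corresponding statement for $r$-regular graphs was proven by Thomason~\cite{Th78} for odd $r$, by Thomassen~\cite{Th98} for $r \ge 300$, by Haxell, Seamone, and Verstra\"ete~\cite{HSV07} for $r \ge 23$, and recently by Liu, Liu, and Ning~\cite{LLN26} for $r \ge 17$. We study a related question: must the number of hamiltonian cycles of a hamiltonian $r$-regular graph grow with its order?

For $r = 3$ it need not, since expanding a vertex into a triangle does not change this number. For $r = 4$, Thomassen and Zamfirescu~\cite{TZ21} found infinite families with a bounded number of hamiltonian cycles, one of them consisting of 4-connected graphs. Zamfirescu~\cite[Theorem~1]{Za22} then described, for every $n \ge 19$, a 4-regular graph of order $n$ with exactly 144 hamiltonian cycles.

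For $r \ge 5$ only exponential upper bounds were known. Haythorpe~\cite{Ha18} gave graphs with $(r-1)^2((r-2)!)^{n/(r+1)}$ hamiltonian cycles and conjectured them to be optimal. Zamfirescu~\cite{Za22} gained a constant factor for $r \in \{5,6,7\}$, and Goedgebeur, Jooken, Lo, Seamone, and Zamfirescu~\cite{GJLSZ24} did so for all $r \ge 5$. The best bound so far is due to Jooken~\cite{Jo23}, who lowered the base of the exponential and obtained
$$O\Big( \big( (2r-8)\,((r-4)!)^2\,(r-1)! \big)^{\frac{n}{3r+1}} \Big),$$
which is roughly $1.274^n$ for $r = 5$. Zamfirescu~\cite[Section~7]{Za22} asked whether a bounded number is possible even when all degrees are 4 or 5 and the proportion of 5-valent vertices does not tend to zero. Thomassen and Zamfirescu~\cite{TZ21} asked whether it is possible for 5-regular 5-connected graphs.

We answer both questions affirmatively. In Section~2 we construct, for every $r \ge 4$ and every large admissible order, an $r$-regular graph whose number of hamiltonian cycles is positive and depends on $r$ only; for $r = 5$ this number is $55\,296$. In Section~3 we show that boundedness persists if one simultaneously demands that the graphs be $r$-connected, bipartite, and of girth at least $g$. For $r=4$ this also settles the qualitative form of a problem of Thomassen~\cite{Th96} on large bipartite 4-regular graphs with few hamiltonian cycles.

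The bound obtained in Section~3 is doubly exponential in $g$, and in Section~4 we prove that this cannot be avoided. Thomassen~\cite{Th96} showed that a hamiltonian bipartite graph of minimum degree at least 4 and girth $g$ has at least $(3/2)^{g/8}$ hamiltonian cycles. We raise this to a doubly exponential bound, and prove a similar bound for all hamiltonian regular graphs of large degree. Section~5 lists what remains open. In particular, we do not settle Sheehan's conjecture, nor do we lower the constant 144 for $r = 4$.

Graphs are simple, whereas multigraphs may have parallel edges but no loops. The number of hamiltonian cycles of $G$ is $h(G)$, and a \emph{$vw$-path} is a path with ends $v$ and $w$. Throughout the paper, $r \ge 3$ is an integer and
$$s := \lfloor (r-1)/2 \rfloor, \qquad t := \lfloor r/2 \rfloor, \qquad \text{so that } s + t = r - 1.$$

\section{On a conjecture of Haythorpe}

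The constructions in~\cite{Za22,GJLSZ24,Jo23} for $r \ge 5$ were devised as counterexamples to the following statement.

\bigskip

\noindent \textbf{Conjecture 1} (Conjecture~3.1 in~\cite{Ha18}). If $r \ge 5$ and $G$ is a hamiltonian $r$-regular graph of order $n \ge r+3$, then $h(G) \ge (r-1)^2((r-2)!)^{\frac{n}{r+1}}$.

\bigskip

We shall see that no lower bound tending to infinity with $n$ is valid. The known 4-regular families are lengthened by a zig-zag which a hamiltonian cycle can cross in only one way~\cite{TZ21,Za22}. The next lemma provides a substitute that works in every degree.

\bigskip

\noindent \textbf{Lemma 1.} \emph{Let $\h$ be a hamiltonian cycle of a graph, and let $b_0, a_1, b_1, \ldots, a_k, b_k$ be distinct vertices. Suppose that $b_0$ has a neighbour on $\h$ outside $\{a_1, \ldots, a_k\}$, and that for every $i$ both neighbours of $a_i$ on $\h$ lie in $\{b_0, \ldots, b_i\}$. Then $\h$ contains the path $b_0a_1b_1 \ldots a_kb_k$.}

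\bigskip

\noindent \emph{Proof.} The neighbours of $a_1$ on $\h$ are $b_0$ and $b_1$. Suppose that $\h$ contains $b_0a_1 \ldots a_ib_i$ for some $1 \le i < k$. Then each of $b_0, \ldots, b_{i-1}$ has two neighbours on $\h$ different from $a_{i+1}$. Hence the neighbours of $a_{i+1}$ on $\h$ are $b_i$ and $b_{i+1}$. \hfill $\Box$

\bigskip

This mechanism is compatible with regularity: if each $a_i$ is joined to $b_{i}, b_{i-1}, \ldots, b_{i-r+1}$, then every vertex away from the two ends has degree $r$. It remains to close off the ends. For this we borrow a device from~\cite{Za22,GJLSZ24}: a vertex placed between two copies of $K_{r+1}$ minus an edge has $r-2$ further edges, none of which lies on a hamiltonian cycle.

\bigskip

\noindent \textbf{Theorem 1.} \emph{Let $r \ge 4$. For every integer $n \ge r(r+13)/2$ with $rn$ even, there exists an $r$-regular graph on $n$ vertices with exactly
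$$c_r := ((r-1)!)^{t+1} \, \big( (t-1)\, s!\,(s-1)! \big)^2$$
hamiltonian cycles.}

\bigskip

\noindent \emph{Proof.} Let $L \ge 2r-4$. We start from the bipartite graph with vertices $a_1, \ldots, a_{L+1}$ and $b_0, \ldots, b_L$ in which $a_ib_j$ is an edge if and only if $0 \le i - j \le r-1$. It has an automorphism $\sigma$ exchanging $a_i$ and $b_{L+1-i}$ for every $i$. We call $\{a_1, \ldots, a_{r-2}, b_0, \ldots, b_{r-2}\}$ the \emph{head} and its image under $\sigma$ the \emph{tail}. These two sets are disjoint. The vertex $b_0$ has degree $r-1$, and $a_i$ has degree $i+1$ for $i \le r-2$. Apart from these vertices and their images under $\sigma$, all vertices have degree $r$. We obtain $G$ in five steps.

\begin{enumerate}[(1)]
\item For all $1 \le i < j \le s$, replace the edge $a_{r-1-i}b_j$ by $a_ib_j$. No $b_j$ changes its degree. For $i \le s$, the vertex $a_i$ now has the $s+1$ neighbours $b_0, \ldots, b_s$. The vertices $a_{s+1}, \ldots, a_{r-2}$ are the vertices $a_{r-1-i}$ with $1 \le i \le t-1$, and each now has degree $(r-i) - (s-i) = t+1$.

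\item Add vertices $y_1, \ldots, y_t$ and join each of them to $a_1, \ldots, a_{r-2}$. If $r$ is even, omit the edges $y_ja_{s+j}$ for $1 \le j \le s$. Now $a_1, \ldots, a_{r-2}$ have degree $r$.

\item Perform the images of (1) and (2) under $\sigma$ in the tail, calling the added vertices $z_1, \ldots, z_t$.

\item Add disjoint graphs $K^0, \ldots, K^t$, where $K^j$ is $K_{r+1}$ minus an edge $u_jv_j$. Add the paths $v_{j-1}y_ju_j$ for $1 \le j \le t$, the edge $v_tb_0$, and the path $a_{L+1}z_1 \ldots z_tu_0$.

\item If $r$ is odd, the graph is now $r$-regular. If $r$ is even, the $2s = r-2$ vertices $y_1, \ldots, y_s, z_1, \ldots, z_s$ each lack one edge. Either add the edges $y_jz_j$ for $1 \le j \le s$, or subdivide $z_tu_0$ by a vertex $w$ and join $w$ to these $r-2$ vertices.
\end{enumerate}

The graph $G$ is simple and $r$-regular. Its order is $2(L+1) + 2t + (t+1)(r+1)$, plus one if $w$ is present. For $L = 2r-4$ this is less than $r(r+13)/2$, so all orders in the statement occur.

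Let $H$ be the subgraph of $G$ induced by the head.

\smallskip

\noindent \textsc{Claim.} \emph{$H$ has exactly $(t-1)\,s!\,(s-1)!$ hamiltonian $b_0b_{r-2}$-paths.}

\smallskip

Note that $s < r-2$. For $j > s$, the neighbours of $b_j$ in $H$ are $a_j, \ldots, a_{r-2}$. Considering $b_{r-2}, b_{r-3}, \ldots, b_{s+1}$ in turn, we see that every path in question ends with $a_{s+1}b_{s+1} \ldots a_{r-2}b_{r-2}$. The other neighbours of $a_{s+1}$ in $H$ are $b_0, \ldots, b_{t-1}$. What precedes $a_{s+1}$ is therefore a hamiltonian path, from $b_0$ to one of $b_1, \ldots, b_{t-1}$, of the complete bipartite graph with classes $\{a_1, \ldots, a_s\}$ and $\{b_0, \ldots, b_s\}$. Each of the $t-1$ possible ends admits $s!\,(s-1)!$ such paths, which proves the Claim.

\smallskip

Let $\h$ be a hamiltonian cycle of $G$. Only two edges leave each $K^j$, so $\h$ uses both. Thus $\h$ contains $v_tb_0$ and every path $v_{j-1}y_ju_j$, and it contains no other edge at any $y_j$.

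It follows that the $2(r-2)$ edges of $\h$ at $a_1, \ldots, a_{r-2}$ all end in $\{b_0, \ldots, b_{r-2}\}$. This independent set is incident with $2(r-1)$ edges of $\h$, one of which is $v_tb_0$. So exactly one further edge of $\h$ leaves the head. It is incident with $b_{r-2}$, since $b_{r-2}$ has only one neighbour in $H$. Hence $\h \cap H$ is a hamiltonian $b_0b_{r-2}$-path of $H$, and $\h$ contains no edge $a_ib_j$ with $i \ge r-1$ and $j \le r-3$.

Put $\ell := L+3-r$, so that $a_\ell = \sigma(b_{r-2})$. For $r-1 \le i \le \ell$, the neighbours of $a_i$ in $G$ are $b_{i-r+1}, \ldots, b_i$. By Lemma~1, the cycle $\h$ contains the path $b_{r-2}a_{r-1}b_{r-1} \ldots a_\ell b_\ell$. Both edges of $\h$ at each of $b_0, \ldots, b_{\ell-1}$ are now accounted for.

Consider the $2(r-1)$ edges of $\h$ at $a_\ell, \ldots, a_{L+1}$. Except for $b_{\ell-1}a_\ell$ and possibly $a_{L+1}z_1$, they end at the $r-2$ vertices $b_\ell, \ldots, b_L$, which can receive at most $2(r-2)$ of them. Therefore $\h$ contains $a_{L+1}z_1$, and no edge of $\h$ joins one of $b_\ell, \ldots, b_L$ to a vertex outside the tail. So $\h$ crosses the tail, which induces a copy of $H$, in a spanning $a_\ell a_{L+1}$-path.

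Finally, $\h$ runs from $z_1$ to $u_0$ through the vertices not yet visited. The vertices $z_1, \ldots, z_t$ induce a path and $w$, if present, must come immediately before $u_0$, so this can be done in exactly one way.

Thus $\h$ is determined by its paths in the head, in the tail, and in $K^0, \ldots, K^t$. Conversely, any choice of such paths gives a hamiltonian cycle. Each $K^j$ has $(r-1)!$ hamiltonian $u_jv_j$-paths, so the Claim yields $h(G) = c_r$. \hfill $\Box$

\bigskip

For instance, the proof gives a 5-regular graph with exactly $c_5 = 55\,296$ hamiltonian cycles for every even order $n \ge 36$. Since $(t-1)\,s!\,(s-1)! \le (s!)^2 \le (r-1)!$, we also have the following.

\bigskip

\noindent \textbf{Corollary 1.} \emph{For $r \ge 4$ and all large $n$ with $rn$ even, the minimum number of hamiltonian cycles in a hamiltonian $r$-regular graph of order $n$ is at most $((r-1)!)^{\lfloor r/2 \rfloor + 3}$. In particular, for every $r \ge 5$, Conjecture~1 remains false if its bound is replaced by any function tending to infinity with $n$.}

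\section{On a question of Thomassen and Zamfirescu}

The graphs of Theorem~1 rely on 2-edge-cuts and large cliques. We now dispense with both. In this section $r \ge 3$ and $g \ge 4$ are fixed, $m := r^{g+2}$, and all implied constants are absolute. We call a finite graph \emph{suitable} if it is $r$-regular, $r$-connected, hamiltonian, and of girth at least $g$.

\subsection{A strip of large girth}

We first construct the part of the graph to which Lemma~1 will be applied. The proof begins with a variant of the switching argument of Erd\H{o}s and Sachs~\cite{ES63}.

\bigskip

\noindent \textbf{Lemma 2.} \emph{There is an infinite $r$-regular graph $T$ of girth at least $g$, with vertices $a_i, b_i$ $(i \in \mathbb{Z})$, such that}
\begin{enumerate}[(i)]
\item \emph{all $a_ib_i$ and $b_ia_{i+1}$ are edges, and every edge has the form $b_ia_j$ with $i \le j < i+m$;}
\item \emph{every finite non-empty set $U \subset V(T)$ has at least $r$ neighbours outside $U$.}
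\end{enumerate}
\emph{Moreover, there is a suitable bipartite graph $\Gamma$ of order $2rm$.}

\bigskip

\noindent \emph{Proof.} Let $C = a_0b_0a_1b_1 \ldots a_{m-1}b_{m-1}$ be a cycle, with colour classes $A = \{a_i\}$ and $B = \{b_i\}$. Among the bipartite graphs with these classes which contain $C$, have maximum degree at most $r$, and have girth at least $g$, choose $H$ with the most edges.

Suppose that $H$ is not $r$-regular. Then some $a \in A$ and some $b \in B$ have degree less than $r$. By maximality, every vertex of degree less than $r$ is within distance $g-2$ of $a$ or $b$. Fewer than $4r^g < m$ vertices are within distance $g$ of $\{a,b\}$, so some $a' \in A$ is farther away. It has degree $r$, and hence lies on an edge $a'b' \notin E(C)$. Replace $a'b'$ by $ab'$ and $a'b$. A new cycle either contains a path of $H$ from $\{a,b\}$ to $\{a',b'\}$, or contains an $a'b'$-path of $H - a'b'$. In both cases its length is at least $g$, which contradicts the choice of $H$. So $H$ is $r$-regular.

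For $i \le j < i+m$, let $b_ia_j$ be an edge of $T$ if it is an edge of $H$ when indices are reduced modulo $m$. Then (i) holds. Reduction modulo $m$ is a covering map from $T$ to $H$, so $T$ is $r$-regular and has girth at least $g$.

Let $Y$ be a finite non-empty set of vertices $a_i$, and let $a_k$ be its element of least index. Then $N(Y)$ contains $b_i$ for every $a_i \in Y$, as well as $r-1$ neighbours of $a_k$ of index less than $k$. Thus $|N(Y)| \ge |Y| + r-1$. Using the greatest index, we get the same inequality for sets of vertices $b_i$. If $U$ lies in one colour class, it therefore has at least $r$ neighbours, all outside $U$. Otherwise $|N(U)| \ge |U| + 2r-2$. This proves (ii).

Let $\Gamma$ arise from $T$ by reducing indices modulo $rm$. It is hamiltonian and covers $H$, so we only have to check that it is $r$-connected. Let $X \subset V(\Gamma)$ with $|X| < r$. Of the $r$ blocks of indices $\{jm, \ldots, jm+m-1\}$, one contains no index of a vertex of $X$. By periodicity we may assume that $X$ misses the path $a_0b_0 \ldots a_{m-1}b_{m-1}$. Suppose that a component of $\Gamma - X$ does not contain this path, and regard its vertex set $U$ as a subset of $V(T)$ with indices in $[m, rm-1]$. By (i), a neighbour of $U$ in $T$ with index outside this interval would reduce to a vertex of the path, which is impossible. So the neighbours of $U$ outside $U$ reduce to distinct vertices of $X$, contrary to (ii). \hfill $\Box$

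\subsection{Edges lying on no hamiltonian cycle}

We need a highly connected replacement for the vertices $y_j$ of Theorem~1. We use a version of the substitution of Meredith~\cite{Me73}.

A \emph{piece} is a graph $\Delta - v$, where $\Delta$ is suitable and $v \in V(\Delta)$. Its \emph{terminals} are the $r$ neighbours of $v$. We speak of a \emph{bipartite piece} if $\Delta$ is bipartite. A \emph{traversal} of a piece is a hamiltonian path between two terminals. Traversals correspond to hamiltonian cycles of $\Delta$, so every piece has one.

Let $M$ be an $r$-regular multigraph on at least three vertices with a hamiltonian cycle $\cc$. To \emph{inflate} a vertex along $\cc$, we replace it by a piece and attach its $r$ edges to distinct terminals, so that the two edges of $\cc$ go to the ends of a traversal. Then $\cc$ extends to a hamiltonian cycle which meets every piece in a traversal. If $M$ and the pieces are bipartite, so is the result, because the terminals of a bipartite piece all have the same colour.

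\bigskip

\noindent \textbf{Lemma 3.} \emph{Let $G$ arise from $M$ by inflating some vertices along $\cc$, and let $P$ be one of the pieces.}
\begin{enumerate}[(i)]
\item \emph{If $P$ is a bipartite piece, then every hamiltonian cycle of $G$ uses exactly two of the edges leaving $P$, and hence meets $P$ in a traversal.}
\item \emph{Every cycle of $G$ meeting $P$ has length at least $g$.}
\item \emph{If $X \subset V(G)$, $|X| < r$, and $G - X$ is disconnected, then $P - X$ is connected.}
\item \emph{If $M$ is $r$-edge-connected and all of its vertices are inflated, then $G$ is suitable.}
\end{enumerate}

\noindent \emph{Proof.} Write $P = \Delta - v$.

(i) The colour class of $P$ containing the terminals has one vertex more than the other class. Comparing the degree sums of the two classes in a hamiltonian cycle shows that exactly two edges of the cycle leave $P$.

(ii) Every terminal is incident with exactly one edge leaving $P$. A cycle which meets $P$ but is not contained in $P$ therefore contains two such edges and a path in $P$ between distinct terminals. This path has length at least $g-2$, since it forms a cycle of $\Delta$ with $v$.

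(iii) The graph $P$ is $(r-1)$-connected. So if $P - X$ is disconnected, then $X \subset V(P)$. As $\Delta - X$ is connected, every component of $P - X$ contains a terminal and thus has a neighbour in $G - V(P)$. The latter graph is connected, because the extension of $\cc$ meets $P$ in a path. Hence $G - X$ is connected, a contradiction.

(iv) By (ii), only the connectivity is in question. Suppose that $|X| < r$ and $G - X$ is disconnected. By (iii), each piece remains connected in $G - X$. Each vertex of $X$ is incident with at most one edge inherited from $M$. So fewer than $r$ edges disconnect $M$, a contradiction. \hfill $\Box$

\bigskip

\noindent \textbf{Lemma 4.} \emph{There is a bipartite piece $Q$ of order $O(rm)$ with a terminal $p$ which is an end of no traversal of $Q$.}

\bigskip

\noindent \emph{Proof.} \textsc{Step 1.} \emph{Some hamiltonian bipartite $3$-regular $3$-connected graph $F'$ has an edge lying on all of its hamiltonian cycles.}

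Non-hamiltonian bipartite 3-regular 3-connected graphs exist, as first shown by Horton; see~\cite{EH83}. Each has a 2-factor. Choose such a graph $F$ and a 2-factor of $F$ so that the number of cycles in the 2-factor is minimum over all choices of both. Let $uw$ be an edge joining two of these cycles, and let $uv$ and $wz$ be edges of the 2-factor. Form $F'$ by replacing $uv$ with a path $ux_1x_2v$, replacing $wz$ with a path $wy_1y_2z$, and adding $x_1y_1$ and $x_2y_2$.

The graph $F'$ is bipartite and 3-regular. It is 3-connected, since subdividing two distinct edges and joining the new vertices preserves 3-connectedness. Exchanging $x_1x_2, y_1y_2$ for $x_1y_1, x_2y_2$ merges two cycles of the subdivided 2-factor. By minimality, $F'$ is hamiltonian.

Four edges leave the set $W := \{u, x_1, x_2, w, y_1, y_2\}$, one at each of $u, x_2, w, y_2$. Suppose that a hamiltonian cycle of $F'$ uses only two of them. Then it meets $W$ in a path on six vertices. The ends of this path have different colours, so one lies in $\{u, x_2\}$ and the other in $\{w, y_2\}$. Replace the path by the edge $uw$, reading $x_2v$ as $uv$ and $y_2z$ as $wz$. This gives a hamiltonian cycle of $F$, which is absurd. So every hamiltonian cycle of $F'$ uses all four edges, and in particular $x_2v$.

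\smallskip

\noindent \textsc{Step 2.} \emph{Some hamiltonian bipartite $3$-regular $3$-connected graph $F''$ has an edge $e$ lying on none of its hamiltonian cycles.}

In this step we apply the above definitions and Lemma~3 with $r = 3$ and $g = 4$. Every traversal of the piece $F' - v$ has $x_2$ as an end. Fix a hamiltonian cycle and a vertex $o$ of $K_{3,3}$. Inflate every vertex along this cycle by $F' - v$, so that at both neighbours of $o$ on the cycle the edge towards $o$ is attached to $x_2$. By Lemma~3(i), every hamiltonian cycle of the resulting graph $F''$ uses these two edges, and hence avoids the third edge $e$ leaving the piece of $o$. The other properties follow from Lemma~3(iv).

\smallskip

\noindent \textsc{Step 3.} We return to general $r$ and $g$. Let $\cc$ be a hamiltonian cycle of $F''$. Replace its edges alternately by $s$ and by $t$ parallel edges. This gives a bipartite $r$-regular multigraph $M$ in which $e$ lies on no hamiltonian cycle.

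We check that $M$ is $r$-edge-connected. An edge-cut of $F''$ with at least four edges of $\cc$ has size at least $4s \ge r$ in $M$. Any other edge-cut has exactly two edges of $\cc$ and, as $F''$ is 3-connected, at least one further edge. If its sides have odd order, then the two edges of $\cc$ have multiplicities $s$ and $t$, and its size in $M$ is at least $s + t + 1 = r$. If its sides have even order, then it has even size in the 3-regular graph $F''$, and so its size in $M$ is at least $2s + 2 \ge r$.

Inflate all vertices of $M$ along $\cc$ by a piece of the graph $\Gamma$ from Lemma~2. By Lemma~3, the result $\Delta$ is suitable and bipartite, and each of its hamiltonian cycles contracts to one of $M$. So $e$ lies on no hamiltonian cycle of $\Delta$. Write $e = pq$ in $\Delta$ and put $Q := \Delta - q$. Since $F''$ depends on neither $r$ nor $g$, the order of $Q$ is $O(rm)$. \hfill $\Box$

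\subsection{The construction}

\noindent \textbf{Theorem 2.} \emph{There is an absolute constant $C$ with the following property. For all integers $r \ge 3$, $g \ge 4$, and $n \ge r^{Cg}$ with $rn$ even, there exists an $r$-regular $r$-connected graph $G$ of order $n$ and girth at least $g$, which is bipartite if $n$ is even, such that
$$1 \le h(G) \le 2^{r^{Cg}}.$$
Moreover, $h(G)$ depends only on $r$, $g$, and the parity of $n$.}

\bigskip

\noindent \emph{Proof.} Let $T$ be as in Lemma~2, and let $Q$ and $p$ be as in Lemma~4. The order of $Q$ is odd. If $r$ is even, we also need a piece $Q'$ of even order. Take a triangle with every edge of multiplicity $r/2$, and inflate its vertices by a piece of $\Gamma$. By Lemma~3(iv) this gives a suitable graph of order $3(2rm-1)$, and we let $Q'$ be a piece of it.

For $L \ge 2m$, let $T_L$ be the subgraph of $T$ induced by the vertices with indices $1, \ldots, L$. An edge $b_ia_j$ of $T$ is \emph{entering} if $i \le 0 < j$ and \emph{leaving} if $i \le L < j$. The number $D$ of entering edges does not depend on $L$, and $r-1 \le D \le rm$. As the colour classes of $T_L$ have equal size, there are also $D$ leaving edges. Exactly $r-1$ of them are incident with $b_L$.

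Take a cycle $x_1y_1x_2y_2 \ldots x_Dy_D$, and replace each $x_iy_i$ by a \emph{bundle} of $s$ parallel edges and each $y_ix_{i+1}$ by a bundle of $t$ parallel edges, where $x_{D+1} = x_1$. Add $T_L$. Redirect the outer ends of the entering edges bijectively to $x_1, \ldots, x_D$, so that $x_1$ is adjacent to $a_1$. Redirect the outer ends of the leaving edges bijectively to $y_1, \ldots, y_D$, so that $y_{D-r+2}, \ldots, y_D$ are adjacent to $b_L$. We obtain a bipartite $r$-regular multigraph with the hamiltonian cycle
$$x_1y_1 \ldots x_Dy_D\,b_La_L \ldots b_1a_1\,x_1.$$

Inflate every $x_i$ and every $y_i$ along this cycle by $Q$. For $i \ge 2$, attach the entering edge at $x_i$ to the terminal $p$. This is possible because that edge is not on the cycle and $p$ is an end of no traversal. If an odd order is required, use $Q'$ instead of $Q$ at $y_D$. We make all choices of terminals independently of $L$. Call the resulting graph $G$, and let $R := G - V(T_L)$.

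The graph $G$ is $r$-regular and hamiltonian, and it is bipartite unless $Q'$ was used. It has girth at least $g$ by Lemma~2 and Lemma~3(ii). Its order is $|V(R)| + 2L$, where $|V(R)| = O(r^2m^2) = O(r^{2g+6})$, and $|V(R)|$ is odd exactly when $Q'$ was used. So all orders in the statement occur if $C$ is large enough.

\smallskip

\noindent \textsc{Claim 1.} \emph{$h(G)$ is independent of $L$ and at most $r^{|V(R)|}$.}

\smallskip

Let $\h$ be a hamiltonian cycle of $G$, and let $b_0$ now denote the terminal of the piece of $x_1$ which is adjacent to $a_1$. By Lemma~3(i) and Lemma~4, the cycle $\h$ avoids the entering edges at the pieces of $x_2, \ldots, x_D$. Hence the neighbours of $a_i$ on $\h$ lie in $\{b_0, \ldots, b_i\}$ for every $i$. Also, $b_0$ has a neighbour on $\h$ inside its piece. By Lemma~1, the cycle $\h$ contains the path $b_0a_1b_1 \ldots a_Lb_L$.

So the hamiltonian cycles of $G$ correspond bijectively to the hamiltonian paths of $R$ from $b_0$ to one of the $r-1$ terminals adjacent to $b_L$. Neither $R$ nor these terminals depend on $L$, and there are at most $r^{|V(R)|}$ such paths. This proves Claim~1, and with it the required bound on $h(G)$.

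\smallskip

\noindent \textsc{Claim 2.} \emph{$G$ is $r$-connected.}

\smallskip

Suppose that $|X| < r$ and $G - X$ is disconnected. The entering and leaving edges have pairwise distinct ends in $R$. Therefore a subset of $V(T_L)$ has at least as many outside neighbours in $G$ as in $T$. By Lemma~2(ii), every component of $G - X$ meets $R$. It now suffices to show that $R - X$ lies in one component of $G - X$.

By Lemma~3(iii), each piece remains connected when $X$ is deleted. Let $X_1$ consist of the vertices of $X$ incident with an edge of a bundle, and put $X_2 := X \setminus X_1$. Each vertex of $X_1$ is incident with exactly one edge of a bundle, and with no entering or leaving edge. If at most one bundle loses all its edges, then $R - X$ is connected and we are done. So assume that at least two bundles do. Then $|X_1| \ge 2s \ge r-2$, whence $|X_2| \le 1$.

\smallskip

\noindent \textsc{Case 1.} $X_2 = \emptyset$. Then $G - X$ contains the connected graph $T_L$ and an edge from $T_L$ to every piece, and we are done.

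\smallskip

\noindent \textsc{Case 2.} $|X_2| = 1$. Then $|X_1| = 2s = r-2$ and $t = s+1$. So exactly two bundles are lost, and both replace edges of the form $x_iy_i$. Thus $R - X$ has two components, and each of them contains what remains of the pieces of $y_i$ and $x_{i+1}$ for some $i$.

Consider the path $a_1b_1 \ldots a_mb_m$ together with all entering edges, and the path $a_{L-m+1}b_{L-m+1} \ldots a_Lb_L$ together with all leaving edges. These are disjoint connected subgraphs of $G$ which avoid $X_1$. One of them also avoids $X_2$, and it meets both components of $R - X$. This proves Claim~2. \hfill $\Box$

\bigskip

The case $r = 5$ of the following consequence answers the question from~\cite{TZ21}.

\bigskip

\noindent \textbf{Corollary 2.} \emph{For every $r \ge 3$ there is a positive constant $c$ such that infinitely many bipartite $r$-regular $r$-connected graphs have exactly $c$ hamiltonian cycles.}

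\section{Large girth forces many hamiltonian cycles}

We now show that the bound in Theorem~2 has the right shape. We use two known results. The first is a consequence of the Moore bound of Alon, Hoory, and Linial~\cite{AHL02}: a graph of average degree at least $\delta \ge 2$ and girth at least $g$ has at least $(\delta-1)^{\lfloor (g-1)/2 \rfloor}$ vertices. The second is due to Thomassen~\cite{Th97} and rests on the lollipop method of Thomason~\cite{Th78}.

\bigskip

\noindent \textbf{Lemma 5} (Thomassen~\cite{Th97}). \emph{Let $\h$ be a hamiltonian cycle of a graph, and let $S$ be a non-empty set of vertices, no two of which are consecutive on $\h$. Suppose that every vertex adjacent to $S$ on $\h$ is also joined to $S$ by an edge not on $\h$. Then there is a hamiltonian cycle $\h' \ne \h$ with $\h' - S = \h - S$.}

\bigskip

Thomassen's parity result concerns graphs in which deleting $S$ leaves $|S|$ paths whose ends have odd degree. The form above follows by keeping only $\h$ and, for each end of a path of $\h - S$, one further edge to $S$.

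The method has been applied with parts of the cycle prescribed in~\cite{BHS21,GJLSZ24}. We combine this idea with a standard halving argument: if there are few hamiltonian cycles, then one of them is determined by very few of its edges.

\bigskip

\noindent \textbf{Lemma 6.} \emph{Let $G$ be a graph of girth at least $g$ with a hamiltonian cycle $\h_0$, and let $d \ge 4$. Let $S$ be a set of vertices, no two consecutive on $\h_0$, such that every vertex outside $S$ has at least $d$ neighbours in $S$. Then
$$\log_2 h(G) \ge \frac{1}{10} \left( \frac{4d}{7} - 1 \right)^{\lfloor (g-1)/2 \rfloor}.$$}

\noindent \emph{Proof.} Let $\mathcal{H}$ be the set of hamiltonian cycles $\h$ with $\h - S = \h_0 - S$. Each has exactly $2|S|$ edges meeting $S$, so no two vertices of $S$ are consecutive on it.

Starting with $\mathcal{H}$, repeat the following while at least two cycles remain. Choose a vertex of $S$ at which the remaining cycles do not all use the same pair of edges. Among the pairs which occur there, take a least frequent one, and keep only the cycles using it. Each round discards at least half of the cycles. We end with a cycle $\h \in \mathcal{H}$ and a set $F \subseteq S$ of size $f \le \log_2 h(G)$, such that no other member of $\mathcal{H}$ has the same edges at $F$ as $\h$.

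Let $F \subseteq X \subsetneq S$ and $S' := S \setminus X$. A hamiltonian cycle $\h'$ with $\h' - S' = \h - S'$ belongs to $\mathcal{H}$ and has the same edges at $F$ as $\h$, so it equals $\h$. By Lemma~5 there is therefore a vertex $a \notin S$, adjacent to $S'$ on $\h$, all of whose edges to $S'$ lie on $\h$. A \emph{step} consists of selecting such a vertex $a$ and adding its one or two neighbours in $S'$ to $X$. After the step, $X$ contains all neighbours of $a$ in $S$, so $a$ is never selected again.

Start with $X = F$. We have $f \ge 1$, since either $F = S \neq \emptyset$ or the first selected vertex has at least $d-2$ neighbours in $F$.

If $2f$ steps can be made, then after them $|X| \le 5f$. The set $X$ and the $2f$ selected vertices induce a graph with at most $7f$ vertices and at least $2df$ edges. Otherwise we reach $X = S$ earlier, so $|S| \le 5f$. Then $S$ and any $|S|$ vertices outside $S$ induce a graph with at most $10f$ vertices and average degree at least $d$.

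In both cases $G$ has a subgraph with at most $10f$ vertices and average degree at least $4d/7 > 2$. The Moore bound completes the proof. \hfill $\Box$

\bigskip

\noindent \textbf{Theorem 3.} \emph{Let $G$ be a hamiltonian graph of girth at least $g \ge 3$, and put $k := \lfloor (g-1)/2 \rfloor$.}
\begin{enumerate}[(i)]
\item \emph{If $G$ is bipartite and has minimum degree at least $r \ge 4$, then $\log_2 h(G) \ge \frac{1}{10}(4r/7 - 1)^k$.}
\item \emph{If $G$ is $r$-regular with $r \ge 2000$, then $\log_2 h(G) \ge \frac{1}{10}(r/50)^k$.}
\end{enumerate}

\noindent \emph{Proof.} (i) Apply Lemma~6 with $S$ a colour class and $d = r$.

(ii) As in~\cite{Th98}, we find $S$ with the Lov\'asz Local Lemma~\cite{EL75}. Orient a hamiltonian cycle $\h_0$ and mark each vertex independently with probability $1/2$. Let $S$ be the set of marked vertices whose successor is unmarked. No two vertices of $S$ are consecutive on $\h_0$.

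Every vertex $a$ has at least $r/3$ neighbours no two of which are consecutive on $\h_0$. These belong to $S$ independently, each with probability $1/4$. By Chernoff's bound, the event that $a$ has fewer than $r/24$ neighbours in $S$ has probability at most $e^{-r/96}$.

This event is determined by at most $2r$ marks, and each mark affects at most $2r$ such events. So each event is mutually independent of all but at most $4r^2$ of the others. Since $e(4r^2+1)e^{-r/96} \le 1$ for $r \ge 2000$, the Local Lemma gives an outcome in which none of them occurs. Now apply Lemma~6 with $d = r/24$, noting that $r/42 - 1 \ge r/50$. \hfill $\Box$

\bigskip

In both parts of Theorem~3 the base of the $k$-th power is at least $r^{1/6}$, and $k \ge g/4$. Together with Theorem~2, this gives the following.

\bigskip

\noindent \textbf{Corollary 3.} \emph{Let $C$ be the constant of Theorem~2, let $r, g \ge 4$, and let $n \ge r^{Cg}$ be even. The minimum number $\mu$ of hamiltonian cycles in a hamiltonian bipartite $r$-regular graph of order $n$ and girth at least $g$ satisfies
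$$\tfrac{1}{10}\, r^{g/24} \le \log_2 \mu \le r^{Cg}.$$
For $r \ge 2000$ the same holds without the word ``bipartite'', for all $n \ge r^{Cg}$ with $rn$ even.}

\section{Discussion}

\noindent \textbf{1.} Our constructions need a part of bounded size which makes certain edges unusable, and this part itself can be traversed in several ways. They therefore do not decide Sheehan's conjecture. Theorem~1 gives $c_4 = 216$, so Zamfirescu's suggestion~\cite{Za22} that 144 is optimal for large 4-regular graphs also remains open.

\smallskip

\noindent \textbf{2.} Let $\mu_r$ be the least positive integer which is the number of hamiltonian cycles of infinitely many $r$-regular graphs. By Theorem~1 it exists, and by Theorems~1 and~3 we have
$$r/500 \le \log_2 \mu_r \le \left( \tfrac12 + o(1) \right) r^2 \log_2 r$$
as $r \to \infty$. We expect the upper bound to be nearer the truth, but cannot prove this. Is $\log \mu_r$ of order $r^2 \log r$?

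\smallskip

\noindent \textbf{3.} The problem of Thomassen~\cite{Th96} mentioned in the introduction asks for a hamiltonian bipartite 4-regular graph of order exceeding $10^{10}$ with fewer than 100 hamiltonian cycles. By Corollary~2, there are arbitrarily large examples once 100 is replaced by a suitable constant. Our proof gives no constant near 100.

\smallskip

\noindent \textbf{4.} Zamfirescu~\cite{Za22} found infinitely many hamiltonian planar 4-regular graphs with a bounded number of hamiltonian cycles. For $r = 5$, our large graphs contain bipartite subgraphs of average degree greater than 4, so they are not planar. Does the number of hamiltonian cycles of a hamiltonian planar 5-regular graph tend to infinity with its order?

\begin{thebibliography}{99}

\bibitem{AHL02}
N. Alon, S. Hoory, and N. Linial.
The Moore bound for irregular graphs.
\emph{Graphs Combin.} \textbf{18} (2002) 53--57.

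\bibitem{BHS21}
P. Bradshaw, K. Halasz, and L. Stacho.
From one to many rainbow Hamiltonian cycles.
arXiv:2104.07020.

\bibitem{EH83}
M. N. Ellingham and J. D. Horton.
Non-hamiltonian 3-connected cubic bipartite graphs.
\emph{J. Combin. Theory, Ser. B} \textbf{34} (1983) 350--353.

\bibitem{EL75}
P. Erd\H{o}s and L. Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In: Infinite and Finite Sets, Vol.~II, North-Holland, Amsterdam (1975) 609--627.

\bibitem{ES63}
P. Erd\H{o}s and H. Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} \textbf{12} (1963) 251--257.

\bibitem{GJLSZ24}
J. Goedgebeur, J. Jooken, O. S. Lo, B. Seamone, and C. T. Zamfirescu.
Few hamiltonian cycles in graphs with one or two vertex degrees.
\emph{Math. Comp.} \textbf{93} (2024); arXiv:2211.08105.

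\bibitem{HSV07}
P. Haxell, B. Seamone, and J. Verstra\"ete.
Independent dominating sets and hamiltonian cycles.
\emph{J. Graph Theory} \textbf{54} (2007) 233--244.

\bibitem{Ha18}
M. Haythorpe.
On the minimum number of Hamiltonian cycles in regular graphs.
\emph{Experim. Math.} \textbf{27} (2018) 426--430.

\bibitem{Jo23}
J. Jooken.
Improved asymptotic upper bounds for the minimum number of pairwise distinct longest cycles in regular graphs.
arXiv:2310.17469.

\bibitem{LLN26}
H. Liu, X. Liu, and B. Ning.
Every $r$-regular Hamiltonian graph with $r \ge 17$ contains a second Hamilton cycle.
arXiv:2611.06985.

\bibitem{Me73}
G. H. J. Meredith.
Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs.
\emph{J. Combin. Theory, Ser. B} \textbf{14} (1973) 55--60.

\bibitem{Sh75}
J. Sheehan.
The multiplicity of Hamiltonian circuits in a graph.
In: Recent Advances in Graph Theory, Academia, Prague (1975) 477--480.

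\bibitem{Th78}
A. G. Thomason.
Hamiltonian cycles and uniquely edge colourable graphs.
\emph{Ann. Discrete Math.} \textbf{3} (1978) 259--268.

\bibitem{Th96}
C. Thomassen.
On the number of Hamiltonian cycles in bipartite graphs.
\emph{Combin. Probab. Comput.} \textbf{5} (1996) 437--442.

\bibitem{Th97}
C. Thomassen.
Chords of longest cycles in cubic graphs.
\emph{J. Combin. Theory, Ser. B} \textbf{71} (1997) 211--214.

\bibitem{Th98}
C. Thomassen.
Independent dominating sets and a second Hamiltonian cycle in regular graphs.
\emph{J. Combin. Theory, Ser. B} \textbf{72} (1998) 104--109.

\bibitem{TZ21}
C. Thomassen and C. T. Zamfirescu.
4-regular 4-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles.
\emph{Australasian J. Combin.} \textbf{81} (2021) 334--338.

\bibitem{Za22}
C. T. Zamfirescu.
Regular graphs with few longest cycles.
\emph{SIAM J. Discrete Math.} \textbf{36} (2022); arXiv:2104.10020.

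\end{thebibliography}
\end{document}
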